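\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\QSL}{\mathit{QSL}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\UPF}{\mathrm{UPF}}
\newcommand{\COL}{\operatorname{COL}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Mcb}{\mathcal{M}_\mathrm{cb}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Hi}{\mathfrak{H}}
\newcommand{\Ki}{\mathfrak{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\lat}{\mathrm{lat}}
\newcommand{\mpair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
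\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}

\title{Lattice and column operator space structures \\ on $p$-analogs of Fourier and Fourier--Stieltjes algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every locally compact group $G$ and every $p\in(1,\infty)$, we construct operator space structures that make $A_p(G)$, $\PF_{p'}(G)^\ast$, and $B_p(G)$ completely \emph{contractive} Banach algebras. They are the usual structures for $p=2$, and they detect the amenability of $G$. Lambert, Neufang, and Runde had stated that these algebras are completely \emph{bounded} for a structure built from column spaces, the first two with constant $K_{\mathbb G}^2$. For $p\le2$ and non-compact $G$, we show that their structure on the first two algebras is equivalent to ours, and we lower their constant below $4/\pi$. In general, however, their statement fails: for $p>2$ whenever $G$ has an infinite abelian subgroup, and for $p<2$ for a certain compact group.
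\end{abstract}

\section*{Introduction}

The Fourier algebra $A(G)$ and the reduced and full Fourier--Stieltjes algebras of a locally compact group $G$ are completely contractive Banach algebras. Their matrix norms carry information that the norm alone misses: by a theorem of Z.-J.\ Ruan (\cite{Rua}), $A(G)$ is operator amenable precisely when $G$ is amenable. For $p\in(1,\infty)$, the three algebras have $L_p$-analogs. These are the Fig\`a-Talamanca--Herz algebra $A_p(G)$ (\cite{Her1}), the dual $\PF_{p'}(G)^\ast$ of the $p'$-pseudofunctions (\cite{Cow}), and the algebra $B_p(G)$ of V.\ Runde (\cite{RunBp}).

There have been several attempts to find matrix norms for these analogs. Interpolation yields completely contractive algebras, but changes the underlying Banach algebra (\cite{RunOA}). M.\ Daws keeps the algebra and replaces operator spaces by $p$-operator spaces (\cite{Daw}; see \cite{AS} for $B_p(G)$). A.\ Lambert, M.\ Neufang, and Runde keep both the algebra and the category, using Lambert's column space $\COL(E)$ over a Banach space $E$ (\cite{LNR}). We call the outcome the \emph{column structure}. According to \cite{LNR}, it makes multiplication in $A_p(G)$ completely bounded. In \cite[Theorems 3.4 and 3.8]{NR}, Neufang and Runde state the same for $\PF_{p'}(G)^\ast$ and $B_p(G)$. For the first two algebras, the stated bound is $K_{\mathbb G}^2$, where $K_{\mathbb G}\ge4/\pi$ is the complex Grothendieck constant. Another result of \cite{NR}, that $\PF_p(G)$ is not an operator algebra, has been extended by E.\ Gardella and H.\ Thiel (\cite{GT}), but we know of no improvement of this bound.

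In the present paper, we obtain the best possible constant. We introduce the \emph{lattice structure}, for which all three algebras are completely contractive, for every $G$ and every $p$ (Theorem \ref{main}). The characterizations of amenability sought in \cite{LNR} and \cite{NR} hold for it. So does the complete isometry $\PF_{p'}(G)^\ast=B_p(G)=\Mcb(A_p(G))$ for amenable $G$, whose counterpart was left open in \cite{NR}.

We then show that a change of structure cannot be avoided. For the column structure, the situation is as follows.
\begin{itemize}
\item If $p\le2$ and $G$ is not compact, it is equivalent to the lattice structure on $A_p(G)$ and $\PF_{p'}(G)^\ast$, and multiplication has $\cb$-norm at most $\Gamma(1+\frac p2)^{-2/p}<\frac4\pi$ (Theorem \ref{noncompact}).
\item If $p>2$ and $G$ has abelian subgroups of arbitrarily large order, multiplication is completely bounded in none of the three algebras (Theorem \ref{failure}).
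\item There is a compact group for which multiplication in $A_p(G)$ and $\PF_{p'}(G)^\ast$ is completely bounded only if $p=2$ (Theorem \ref{compact}).
\end{itemize}
The last two results contradict the statements quoted from \cite{LNR} and \cite{NR}. After each proof, we identify an auxiliary result of those papers that fails.

\section{Preliminaries}

Throughout, $G$ is a locally compact group, $p\in(1,\infty)$, and $q:=p'$ is the conjugate exponent. Tensor products of Hilbert spaces are Hilbertian, and $L_q(X\times Y)$ means $L_q(X,L_q(Y))$. The symbols $\lesssim$ and $\gtrsim$ hide constants that depend only on $p$. For operator spaces we follow \cite{ER}; matrices may be rectangular. Results of \cite{LNR}, \cite{NR}, and \cite{RunBp} are numbered as in the arXiv versions.

\subsection{Representations and function algebras}

Representations are strongly continuous and act by invertible isometries. A $\QSL_q$-space is a quotient of a subspace of an $L_q$-space. An example is $L_q(X,\Hi)$ for a Hilbert space $\Hi$. If $E$ is a $\QSL_q$-space and $S\colon L_q(X)\to L_q(Y)$ is bounded, then
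\begin{equation}\label{MZ}
 \|S\otimes\id_E\colon L_q(X,E)\to L_q(Y,E)\|\le\|S\|
\end{equation}
(\cite{Her1}, \cite[Section 7]{DF}). For Hilbert spaces $E$, this is the Marcinkiewicz--Zygmund theorem.

Let $\lambda$ be the left regular representation on $L_q(G)$. The norm and weak$^\ast$ closures of $\lambda(L_1(G))$ are denoted by $\PF_q(G)$ and $\PM_q(G)$. The space $B_p(G)$ consists of the coefficients of representations on $\QSL_q$-spaces. It is the dual of $\UPF_q(G)$, the completion of $L_1(G)$ for the supremum of the norms in these representations. We consider the three dual pairs
\[
 (\A,\X)=(A_p(G),\PM_q(G)),\quad(\PF_q(G)^\ast,\PF_q(G)),\quad(B_p(G),\UPF_q(G)).
\]
Each $\A$ is a Banach algebra of continuous functions, and $A_p(G)\subset\PF_q(G)^\ast\subset B_p(G)$ contractively (\cite{Her1}, \cite{Cow}, \cite[Theorems 4.7 and 6.6]{RunBp}). By (\ref{MZ}) and density, a coefficient $\langle(\lambda(\cdot)\otimes\id_E)\xi,\phi\rangle$ belongs to $A_p(G)$, and its value at $T\in\PM_q(G)$ is $\langle(T\otimes\id_E)\xi,\phi\rangle$.

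A function $f$ is a \emph{Herz--Schur multiplier} if there are a $\QSL_q$-space $E$ and bounded continuous maps $R\colon G\to E$ and $L\colon G\to E^\ast$ with
\begin{equation}\label{HS}
 f(st^{-1})=\langle R(t),L(s)\rangle\qquad(s,t\in G).
\end{equation}
Its norm $\|f\|_{\mathrm{HS}}$ is the infimum of $\|R\|_\infty\|L\|_\infty$ (compare \cite[Section 4]{NR}). Clearly, $\|f\|_{\mathrm{HS}}\le\|f\|_{B_p(G)}$.

One may always take $E=L_q(Y)$, as is known from \cite{Daw}. Indeed, if $E=E_1/E_2$ with $E_1\subset L_q(Y)$, then $E^\ast=E_2^\perp/E_1^\perp$. Both quotient maps have continuous sections that increase norms by a factor of at most $1+\epsilon$ (\cite{Mic}), and we compose $R$ and $L$ with them.

\subsection{Matrix norms given by test functions}

For matrices $u,v$ over $\A$ and $T$ over $\X$, let $u\otimes v$ be the pointwise Kronecker product and $\mpair uT:=[\langle u_{kl},T_{ij}\rangle]$. When $\X$ is an operator space, $\A$ always carries the structure inherited from $\X^\ast$. The $\cb$-norm of multiplication is the least $C$ such that $\|u\otimes v\|\le C\|u\|\|v\|$ for all $u$ and $v$.

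\begin{lemma}\label{test}
Suppose that the matrix norms of $\X$ are given by $\|T\|=\sup_{e\in\mathcal E}\|\mpair eT\|$ for a set $\mathcal E$ of matrices over $\A$. If $\|e\otimes e'\|\le C$ for all $e,e'\in\mathcal E$, then multiplication in $\A$ has $\cb$-norm at most $C$.
\end{lemma}

\begin{proof}
The formula $\langle g,f\cdot T\rangle=\langle fg,T\rangle$ makes $\X$ an $\A$-module. For the last two pairs, this is because $\A L_1(G)\subset L_1(G)$. For matrices, put $v\cdot T:=[v_{kl}\cdot T_{ij}]$. The hypothesis says that $\|e\cdot T\|\le C\|T\|$ for $e\in\mathcal E$. For arbitrary $v$, it follows that
\[
 \|v\cdot T\|=\sup_{e\in\mathcal E}\|\mpair v{e\cdot T}\|\le C\|v\|\|T\|.
\]
Hence $\|\mpair{u\otimes v}T\|=\|\mpair u{v\cdot T}\|\le C\|u\|\|v\|\|T\|$.
\end{proof}

The module property also shows that multiplication in $\PF_q(G)^\ast$ and $B_p(G)$ is separately weak$^\ast$ continuous.

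\subsection{The column structure}

For a Banach space $E$ and a column $x\in E^n$, let
\[
 \|x\|_{\max}:=\inf\Big\{\|\alpha\|\Big(\sum_k\|y_k\|^2\Big)^{1/2}:x=\alpha y,\ \alpha\in M_{n,l},\ y\in E^l\Big\}.
\]
Then $M_{n,m}(\COL(E))=\B(\ell_2^m,(E^n,\|\cdot\|_{\max}))$ by definition (\cite[Sections 2 and 3]{LNR}). Contractions between Banach spaces are complete contractions between their column spaces.

The dual norm of $\phi\in(E^\ast)^n$ is
\begin{equation}\label{dualmax}
 \sup_{\|\alpha\|\le1}\Big(\sum_k\Big\|\sum_i\alpha_{ik}\phi_i\Big\|^2\Big)^{1/2},
\end{equation}
which is the $2$-summing norm of $\phi\colon\ell_2^n\to E^\ast$. By Pietsch's theorem, $\phi$ factors as an operator on $\ell_2^n$ with at most this Hilbert--Schmidt norm, followed by a contraction. This proves the non-trivial inequality in
\begin{equation}\label{maxformula}
 \|x\|_{\max}=\sup\Big\{\Big(\sum_i\|b_0x_i\|^2\Big)^{1/2}:b_0\colon E\to\ell_2^k\text{ a contraction}\Big\}.
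\end{equation}

A \emph{column pair} $(a,b)$ consists of a contraction $a\colon\ell_2^m\to(E^n,\|\cdot\|_{\max})$ and a map $b=b_0\otimes\id_{\ell_2^n}$ with $b_0$ as in (\ref{maxformula}). The norm of a matrix $T$ over $\CB(\COL(E))$ is thus
\begin{equation}\label{colnorm}
 \|T\|_\col=\sup\{\|[b(T_{ij}\otimes\id)a]\|:(a,b)\text{ a column pair}\}.
\end{equation}
The column structure on $\PF_q(G)$ and $\PM_q(G)$ is obtained with $E=L_q(G)$. For $\UPF_q(G)$, one takes the space of a universal representation (\cite[Definition 3.7]{NR}). We need only that such a representation contains $\lambda$.

\section{$A_p(G)$, $\PF_{p'}(G)^\ast$, and $B_p(G)$ as completely contractive Banach algebras}

We replace column pairs by a class of pairs that is closed under tensor products.

\begin{definition}\label{admissible}
Let $X$ be a measure space and $\Hi$ a Hilbert space. Operators $a\colon\ell_2^m\to L_q(X,\Hi)$ and $b\colon L_q(X,\Hi)\to\ell_2^n$ form a \emph{lattice pair over $X$} if
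\[
 a\otimes\id\colon\ell_2^m\otimes\Ki\to L_q(X,\Hi\otimes\Ki)
 \quad\text{and}\quad
 b\otimes\id\colon L_q(X,\Hi\otimes\Ki)\to\ell_2^n\otimes\Ki
\]
are contractions for every Hilbert space $\Ki$. For a matrix $T$ over $\B(L_q(X))$, put
\[
 \|T\|_\lat:=\sup\{\|[b(T_{ij}\otimes\id_\Hi)a]\|:(a,b)\text{ a lattice pair over }X\}.
\]
\end{definition}

The two conditions are Hilbert space valued forms of $2$-convexity and $2$-concavity of operators, familiar from Banach lattice theory. For a systematic use of such square function norms, see \cite{KLW}.

\begin{lemma}\label{basic}
\begin{items}
\item The norms $\|\cdot\|_\lat$ form an operator space structure on $\B(L_q(X))$, which is the usual one if $q=2$.
\item Let $V\colon L_q(X)\to L_q(Y)$ and $W\colon L_q(Y)\to L_q(X)$ be contractions. If $(a,b)$ is a lattice pair over $X$, then $((V\otimes\id)a,b(W\otimes\id))$ is one over $Y$.
\item If $(a,b)$ and $(a',b')$ are lattice pairs over $X$ and $Y$, then $(a\otimes a',b\otimes b')$ is one over $X\times Y$.
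\end{items}
\end{lemma}

\begin{proof}
For a single operator, $\|T\|_\lat\le\|T\|$ by (\ref{MZ}). Equality holds because unit vectors in $L_q(X)$ and $L_p(X)$ form a lattice pair with $\Hi=\C$. If $q=2$, any two contractions form a lattice pair. This proves (i), and (ii) follows from (\ref{MZ}).

For (iii), factor $a\otimes a'\otimes\id_\Ki$ as
\[
 \ell_2^m\otimes\ell_2^{m'}\otimes\Ki\longrightarrow L_q(X,\Hi\otimes\ell_2^{m'}\otimes\Ki)\longrightarrow L_q\big(X,L_q(Y,\Hi\otimes\Hi'\otimes\Ki)\big).
\]
The first arrow is $a\otimes\id$. The second applies $a'\otimes\id$ at each point of $X$. Both are contractions. The same factorization in reverse order deals with $b\otimes b'\otimes\id_\Ki$.
\end{proof}

Let $\U_\lambda$ be the set of all matrix valued functions
\[
 x\mapsto b(\lambda(x)\otimes\id)a,
\]
where $(a,b)$ is a lattice pair over $G\times X$ for some $X$. Let $\U\supset\U_\lambda$ be the set of all functions
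\begin{equation}\label{universal}
 x\mapsto f(x)\,b(\pi(x)\otimes\sigma(x))a.
\end{equation}
Here $\|f\|_{B_p(G)}\le1$, the pair $(a,b)$ is a lattice pair over some $Y$ with Hilbert space $\Hi$, and $\pi$ and $\sigma$ are representations of $G$ on $L_q(Y)$ and $\Hi$.

The scalar members of $\U_\lambda$ lie in the closed unit ball of $A_p(G)$ and include its open unit ball (take $X=\mathbb N$). Those of $\U$ form the closed unit ball of $B_p(G)$. Both sets are stable under multiplication by contractive scalar matrices. The following matrix norms therefore extend the given norms.

\begin{definition}
The \emph{lattice structure} on $\PM_q(G)$ and $\PF_q(G)$ is given by
\[
 \|T\|:=\sup_{u\in\U_\lambda}\|\mpair uT\|=\sup_X\|T\otimes\id_{L_q(X)}\|_\lat,
\]
and that on $\UPF_q(G)$ by $\|T\|:=\sup_{u\in\U}\|\mpair uT\|$. The algebras $A_p(G)$, $\PF_q(G)^\ast$, and $B_p(G)$ carry the dual structures.
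\end{definition}

The next proposition is a matricial form of the absorption principle of Fell and Herz (compare \cite[Proposition 5.1]{RunBp}).

\begin{proposition}\label{absorb}
Let $u\in\U_\lambda$.
\begin{items}
\item If $\|f\|_{\mathrm{HS}}<1$, then $fu\in\U_\lambda$.
\item If $v\in\U$ and $0\le c<1$, then $c\,u\otimes v\in\U_\lambda$.
\end{items}
\end{proposition}

\begin{proof}
Let $u$ come from the pair $(a,b)$ over $G\times X$.

(i) Choose $R\colon G\to L_q(Y)$ and $L\colon G\to L_p(Y)$ as in (\ref{HS}), both bounded by one. Define contractions between $L_q(G\times X)$ and $L_q(G\times X\times Y)$ by
\[
 (V\xi)(t):=\xi(t)\otimes R(t),\qquad(W\eta)(t):=(\id\otimes L(t))\eta(t)\qquad(t\in G).
\]
Since $\langle R(x^{-1}t),L(t)\rangle=f(x)$, we have $W(\lambda(x)\otimes\id)V=f(x)\lambda(x)\otimes\id$. Now apply Lemma \ref{basic}(ii).

(ii) By (i), it suffices to show that $u\otimes v\in\U_\lambda$ when $v(x)=b'(\pi(x)\otimes\sigma(x))a'$. On $L_q(G\times X\times Y,\Hi\otimes\Hi')$, let
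\[
 (J\xi)(t):=(\id\otimes\pi(t)\otimes\sigma(t))\xi(t)\qquad(t\in G).
\]
Then $J(\lambda(x)\otimes\id)J^{-1}=\lambda(x)\otimes\id\otimes\pi(x)\otimes\sigma(x)$. By (\ref{MZ}), $J\otimes\id_\Ki$ is an invertible isometry for every Hilbert space $\Ki$. Hence $(J^{-1}(a\otimes a'),(b\otimes b')J)$ is a lattice pair by Lemma \ref{basic}(iii), and it represents $u\otimes v$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a locally compact group, and let $p\in(1,\infty)$. For the lattice structures, the following hold:
\begin{items}
\item $A_p(G)$ is a completely contractive Banach algebra;
\item $\PF_{p'}(G)^\ast$ is a dual, completely contractive Banach algebra;
\item $B_p(G)$ is a dual, completely contractive Banach algebra, and $\PF_{p'}(G)^\ast$ is a completely contractive $B_p(G)$-module.
\end{items}
The inclusions $A_p(G)\subset\PF_{p'}(G)^\ast\subset B_p(G)$ are complete contractions. For $p=2$, all three structures are the usual ones.
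\end{theorem}

\begin{proof}
By Proposition \ref{absorb}(ii), Lemma \ref{test} applies with $\mathcal E=\U_\lambda$ and $C=1$. This gives (i) and (ii).

By Lemma \ref{basic}(iii), and because $B_p(G)$ is a Banach algebra, $\U$ is closed under Kronecker products. So Lemma \ref{test} also applies with $\mathcal E=\U$ and $C=1$. Next, let $F$ be a matrix over $L_1(G)$. Proposition \ref{absorb}(ii) yields $\|e\cdot F\|_{\UPF}\le\|F\|_{\PF}$ for $e\in\U_\lambda$. For a matrix $v$ over $B_p(G)$, we obtain
\[
 \|v\cdot F\|_{\PF}=\sup_{e\in\U_\lambda}\|\mpair v{e\cdot F}\|\le\|v\|\|F\|_{\PF}.
\]
The assertion on modules follows by duality.

The inclusions are complete contractions since $\PF_q(G)\subset\PM_q(G)$ and $\U_\lambda\subset\U$. For $p=2$, the members of $\U$ are the functions $b\sigma(\cdot)a$ with $\sigma$ a unitary representation and $a,b$ contractions. Those of $\U_\lambda$ arise when $\sigma$ is a multiple of $\lambda$. These functions give the $C^\ast$-algebraic matrix norms.
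\end{proof}

\begin{remark}
That $B_p(G)$ is a Banach algebra is quoted from \cite[Theorem 4.7(i)]{RunBp}. For non-amenable $G$, this rests on the $G$-invariance of the tensor norm in \cite[Theorem 3.1]{RunBp}, which we have not been able to verify independently. It enters only into our assertions on the lattice structure of $B_p(G)$ for non-amenable $G$. For amenable $G$, one has $B_p(G)=\PF_q(G)^\ast$ isometrically.
\end{remark}

\section{Multipliers and the amenability of $G$}

In this section, all spaces carry their lattice structures. We write $\Mcb(A_p(G))\subset\CB(A_p(G))$ for the completely bounded multipliers. Proposition \ref{absorb}(i) immediately gives the counterpart of \cite[Theorem 4.3]{NR}:

\begin{corollary}\label{HScor}
Every Herz--Schur multiplier $f$ lies in $\Mcb(A_p(G))$, with norm at most $\|f\|_{\mathrm{HS}}$.
\end{corollary}

\begin{proposition}\label{amenable}
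Let $G$ be amenable. Then:
\begin{items}
\item the inclusion $A_p(G)\subset\PF_q(G)^\ast$ is a complete isometry;
\item $\PF_q(G)^\ast=B_p(G)=\Mcb(A_p(G))$ completely isometrically;
\item the inclusion $A(G)\subset A_p(G)$ is a complete contraction.
\end{items}
\end{proposition}

\begin{proof}
By \cite{Her1} and \cite{Her2}, $A_p(G)$ contains $A(G)$ and has an approximate identity $(e_\alpha)$ of compactly supported functions of norm less than one. Thus $e_\alpha\in\U_\lambda$, and $e_\alpha\to1$ uniformly on compact sets.

(i) Let $\varphi$ be a continuous probability density with compact support. For $T\in\PM_q(G)$, we have
\[
 e_\alpha\cdot(T\lambda(\varphi))=\lambda(e_\alpha\,T\varphi)\in\PF_q(G).
\]
Indeed, both sides are weak$^\ast$ continuous in $T$ and agree on $\lambda(L_1(G))$. The left hand side is completely contractive in $T$ by Lemma \ref{basic}(ii) and Corollary \ref{HScor}. It tends weak$^\ast$ to $T$ if we first pass to the limit in $\alpha$ and then shrink the support of $\varphi$ to the identity. So matrices over $\PF_q(G)$ suffice to norm those over $A_p(G)$.

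(ii) For $v\in\U$ and a matrix $F$ over $L_1(G)$, Proposition \ref{absorb}(ii) gives
\[
 \|\mpair vF\|=\lim_\alpha\|\mpair{e_\alpha v}F\|\le\|F\|_{\PF}.
\]
This proves the first equality. By (i), Theorem \ref{main}(ii), and Corollary \ref{HScor}, $\PF_q(G)^\ast$ maps completely contractively into $\Mcb(A_p(G))$. Conversely, let $v$ be a contractive matrix over $\Mcb(A_p(G))$. Then $\|\mpair{e_\alpha v}F\|\le\|F\|_{\PF}$ for all $\alpha$, so that $v$ is a contractive matrix over $\PF_q(G)^\ast$.

(iii) A contractive $v\in M_n(A(G))$ defines a complete contraction from $C^\ast(G)$ to $M_n$. By the factorization theorem for such maps (\cite[Section 5.3]{ER}), $v=b\sigma(\cdot)a$ with $\sigma$ a unitary representation and $a,b$ contractions. Hence $v\in\U$ and $\|e_\alpha v\|_{M_n(A_p(G))}\le1$. Finally, $e_\alpha v\to v$ in norm.
\end{proof}

The deductions in \cite[Theorem 7.3]{LNR} and \cite[Theorem 5.2]{NR} can now be carried out for the lattice structure. We refer to \cite[Section 5]{NR} for the two notions of amenability.

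\begin{theorem}
For each $p\in(1,\infty)$, the following are equivalent:
\begin{items}
\item $G$ is amenable;
\item $A_p(G)$ is operator amenable;
\item $\PF_{p'}(G)^\ast$ is operator Connes-amenable.
\end{items}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii): By Proposition \ref{amenable}(iii), a completely bounded derivation from $A_p(G)$ into a dual module restricts to one on $A(G)$. The restriction is inner by \cite[Theorem 3.6]{Rua}, and $A(G)$ is dense in $A_p(G)$.

(ii) $\Longrightarrow$ (iii): Argue likewise with weak$^\ast$ continuous derivations and the weak$^\ast$ dense subalgebra $A_p(G)$ of $\PF_q(G)^\ast$.

(iii) $\Longrightarrow$ (i): Let $\PF_q(G)^\ast$ act on itself by multiplication on the left and by zero on the right. The identity map is then a derivation. As it is inner, $1\in\PF_q(G)^\ast$. This forces $G$ to be amenable (\cite{Cow}; see \cite[Theorem 5.1]{NR}, which involves no matrix norms).
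\end{proof}

\section{The column structure for $p\le2$ and non-compact $G$}

In this section, $p\le2\le q$. Put $\kappa:=\Gamma(1+\frac p2)^{-1/p}$. Then $\kappa^{-1}$ is the $L_p$-norm of a standard complex Gaussian variable, so that $1\le\kappa^2<4/\pi$. The second estimate in part (ii) below is a classical form of the little Grothendieck inequality.

\begin{lemma}\label{compare}
\begin{items}
\item For every $a\colon\ell_2^m\to L_q(X,\Hi)$ and every Hilbert space $\Ki$, we have $\|a\otimes\id_\Ki\|\le\|a\|$.
\item For $x\in L_q(X)^n$, we have $\|x\|_{L_q(X,\ell_2^n)}\le\|x\|_{\max}\le\kappa\|x\|_{L_q(X,\ell_2^n)}$.
\item For matrices over $\B(L_q(X))$, we have $\kappa^{-1}\|T\|_\col\le\|T\|_\lat\le\kappa\|T\|_\col$.
\end{items}
\end{lemma}

\begin{proof}
The triangle inequality in $L_{q/2}$ gives $\|(\sum_k|y_k|^2)^{1/2}\|_q^2\le\sum_k\|y_k\|_q^2$. This implies (i) and the first estimate in (ii).

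Let $\phi\in L_p(X)^n$, and let $g_1,\dots,g_n$ be independent standard complex Gaussian variables. Averaging over unitary $\alpha$ shows that (\ref{dualmax}) is at least
\[
 \Big(\E\Big\|\sum_ig_i\phi_i\Big\|_p^2\Big)^{1/2}\ge\Big(\E\Big\|\sum_ig_i\phi_i\Big\|_p^p\Big)^{1/p}=\kappa^{-1}\|\phi\|_{L_p(X,\ell_2^n)}.
\]
The second estimate in (ii) follows by duality.

If $(a,b)$ is a column pair, then $(a,\kappa^{-1}b)$ is a lattice pair by (i), (ii), and (\ref{maxformula}). Hence $\|T\|_\col\le\kappa\|T\|_\lat$. Conversely, let $(a,b)$ be a lattice pair; by approximation, we may take $\Hi=\ell_2^n$. By (ii), $a$ has norm at most $\kappa$ in $M_{n,m}(\COL(L_q(X)))$. By (ii) again, $[(T_{ij}\otimes\id)a]$ has norm at most $\kappa\|T\|_\col$ as an operator into $L_q(X,\ell_2)$. It remains to apply the contraction $b\otimes\id$.
\end{proof}

\begin{lemma}\label{amplify}
If $G$ is not compact, then $T\mapsto T\otimes\id_{L_q(X)}$ is completely contractive on $\PM_q(G)$ for each of $\|\cdot\|_\col$ and $\|\cdot\|_\lat$.
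\end{lemma}

\begin{proof}
Neither norm increases under $T\mapsto[WT_{ij}V]$ with contractions $V$ and $W$. Both are lower semicontinuous for the weak operator topology on bounded sets. The identity of $L_q(X)$ is a strong limit of maps that factor contractively through spaces $\ell_q^N$, so we may suppose that $L_q(X)=\ell_q^N$.

Let $\rho$ be the isometric right regular representation, which commutes with $\PM_q(G)$. Let $K\subset G$ be compact, and choose $s_1,\dots,s_N$ with $s_k^{-1}s_l\notin K^{-1}K$ for $k\ne l$. Then
\[
 V(\xi_k)_k:=\sum_k\rho(s_k)(1_K\xi_k)\qquad\text{and}\qquad W\xi:=(1_K\rho(s_k^{-1})\xi)_k
\]
are contractions. The $(k,l)$-entry of $WT_{ij}V$ is $1_K\rho(s_k^{-1}s_l)T_{ij}1_K$. Since $G$ is not compact, we can let all $s_k^{-1}s_l$ with $k\ne l$ tend to infinity. As the coefficients of $\rho$ vanish at infinity, $WT_{ij}V\to(1_KT_{ij}1_K)\otimes\id$ weakly. Now let $K$ increase to $G$.
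\end{proof}

\begin{theorem}\label{noncompact}
Let $G$ be non-compact, and let $p\in(1,2]$. On $A_p(G)$ and on $\PF_{p'}(G)^\ast$, the identity between the column and lattice structures has $\cb$-norm at most $\kappa$ in both directions. For the column structure, multiplication has $\cb$-norm at most
\[
 \kappa^2=\Gamma\Big(1+\frac p2\Big)^{-2/p}<\frac4\pi.
\]
\end{theorem}

\begin{proof}
The first claim follows from Lemmas \ref{compare}(iii) and \ref{amplify}.

Let $(a,b_0\otimes\id)$ and $(a',b_0'\otimes\id)$ be column pairs for $L_q(G)$, and let $e$ and $e'$ be the corresponding matrix coefficients of $\lambda$. By Lemma \ref{compare} and the proof of Lemma \ref{basic}(iii), $a\otimes a'$ is a contraction into $L_q(G\times G,\ell_2)$. It therefore has norm at most $\kappa$ with respect to $\|\cdot\|_{\max}$. Also, $b_0\otimes b_0'=(b_0\otimes\id)(\id\otimes b_0')$ has norm at most $\kappa$ on $L_q(G\times G)$, by (\ref{maxformula}) and Lemma \ref{compare}(ii).

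The representations $\lambda\otimes\lambda$ and $\lambda\otimes\id$ are conjugate by an isometry of $L_q(G\times G)$. Consequently,
\[
 \|\mpair{e\otimes e'}T\|\le\kappa^2\|T\otimes\id_{L_q(G)}\|_\col\le\kappa^2\|T\|_\col,
\]
and Lemma \ref{test} finishes the proof.
\end{proof}

\section{Multiplication is not completely bounded for the column structure if $p>2$}

\begin{theorem}\label{failure}
Let $p\in(2,\infty)$, and suppose that there is no finite bound on the orders of the abelian subgroups of $G$. Let $\A$ be $A_p(G)$, $\PF_{p'}(G)^\ast$, or $B_p(G)$, with the column structure. Then multiplication in $\A$ is not completely bounded. It is not even bounded for the norm of the operator space projective tensor product $\A\hat\otimes\A$.
\end{theorem}

Put $\theta:=\frac1q-\frac12=\frac12-\frac1p>0$. We need two lemmas. The rectangular Gaussian matrices in the first one are modeled on the generalized circular elements used by G.\ Pisier and D.\ Shlyakhtenko in \cite{PS}.

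We use Chevet's inequality (\cite[Section 3.3]{LT}) in the following form. If $\nu$ is a norm on $\mathbb R^d$ with $\nu\le C\|\cdot\|_2$, and $g_1,\dots,g_N$ are independent standard Gaussian vectors in $\mathbb R^d$, then
\begin{equation}\label{chevet}
 \E\sup_{h\in\mathbb R^N,\ \|h\|_2=1}\nu\Big(\sum_jh_jg_j\Big)\le\E\,\nu(g_1)+C\sqrt N.
\end{equation}
In particular, a standard Gaussian $m\times m$ matrix has expected norm at most $2\sqrt m$.

\begin{lemma}\label{gauss}
Let $m$ be a sufficiently large power of $2$, and let $N:=\lceil m^{2-2\theta}\rceil$. There are non-zero elements $x=\sum_kx_k\otimes e_k$ and $y=\sum_ly_l\otimes e_l$ of $M_{m,N}(\COL(\ell_q^m))$ such that the numbers $z_{kl}:=(mN)^{-1/2}\operatorname{tr}(x_ky_l^t)$ satisfy
\[
 \sum_{k,l=1}^m|z_{kl}|\gtrsim m^{\frac2p+\theta}\|x\|\|y\|.
\]
\end{lemma}

\begin{proof}
For a real $m\times m$ matrix $\alpha$, let $\nu(\alpha)$ be the $\max$-norm of the column $(\sum_k\alpha_{ik}e_k)_i$ over $\ell_q^m$. The two obvious factorizations of this column give
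\[
 \nu(\alpha)\le\sqrt m\,\|\alpha\|\qquad\text{and}\qquad
 \nu(\alpha)\le\Big(\sum_i\|(\alpha_{ik})_k\|_q^2\Big)^{1/2}\le m^\theta\|\alpha\|_2,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Let the entries of $x_1,\dots,x_m\in M_{m,N}$ be independent standard real Gaussian variables. Splitting vectors of $\ell_2^N$ into real and imaginary parts, we obtain from (\ref{chevet}) that
\[
 \E\|x\|\le2(2m+m^\theta\sqrt N)\le8m.
\]

Let $U$ be an orthogonal $m\times m$ matrix with entries $\pm m^{-1/2}$, and put $y_l:=\sum_kU_{kl}x_k$. Then $y$ has the same distribution as $x$. So $\|x\|+\|y\|\le32m$ with probability at least $\frac12$. Moreover, $\sum_l\|y_l\|_2^2\ge\frac12m^2N$ with probability tending to one. On the intersection of these two events,
\[
 \sum_{k,l}|z_{kl}|\ge\sqrt m\sum_{k,l}U_{kl}z_{kl}=N^{-1/2}\sum_l\|y_l\|_2^2\ge\tfrac12m^{3-\theta}\gtrsim m^{1-\theta}\|x\|\|y\|.
\]
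Finally, $1-\theta=\frac2p+\theta$.
\end{proof}

\begin{lemma}\label{lacunary}
Let $G$ be as in Theorem \emph{\ref{failure}}, and let $m\in\mathbb N$. There are disjointly supported unit vectors $\xi_1,\dots,\xi_{2m}\in L_q(G)$ and $\phi\in L_p(G)$ with $\|\phi\|=(2m)^{1/p}$ such that the functions $f_k:=\langle\lambda(\cdot)\xi_k,\phi\rangle$ satisfy
\[
 \Big\|\sum_{k,l=1}^mz_{kl}f_kf_{m+l}\Big\|_{B_p(G)}\gtrsim\sum_{k,l=1}^m|z_{kl}|\qquad([z_{kl}]\in M_m).
\]
\end{lemma}

\begin{proof}
Let $n$ be the least even integer with $n\ge p$. If the orders of the elements of $G$ have no finite bound, choose a cyclic subgroup $H$ with a finite quotient $D$ of order greater than $n^{2m+2}$. Define characters of $D$ by $\chi_j(t):=\exp(2\pi i\,n^jt/|D|)$ for $j=1,\dots,2m$. Otherwise, $G$ has arbitrarily large finite abelian subgroups of bounded exponent, and hence a subgroup $H=D\cong\Z_d^{2m}$ with $d$ prime. In this case, let $\chi_1,\dots,\chi_{2m}$ be the coordinate characters.

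In both cases, the characters $\gamma_{kl}:=\chi_k\chi_{m+l}$, $1\le k,l\le m$, are distinct, and
\begin{equation}\label{khintchine}
 \Big\|\sum_{k,l}c_{kl}\gamma_{kl}\Big\|_{L_p(D)}\le\Big\|\sum_{k,l}c_{kl}\gamma_{kl}\Big\|_{L_n(D)}\lesssim\Big(\sum_{k,l}|c_{kl}|^2\Big)^{1/2}
\end{equation}
for normalized Haar measure. In the second case, the $\chi_j$ are independent and have mean zero, and we apply Khintchine's inequality twice. In the first case, $\sum_jn_jn^j\equiv0\pmod{|D|}$ with $|n_j|\le n/2$ forces all $n_j$ to vanish. The $n$-th moment is therefore the same as for independent Steinhaus variables, to which the same argument applies.

View the $\chi_j$ as characters of $H$, and let $P\subset H$ be a transversal for $D$. For $g\in B_p(G)$, put
\[
 \hat g_{kl}:=\E_{s,t\in P}\,g(st)\overline{\gamma_{kl}(st)}.
\]
By (\ref{HS}), $g(st)=\langle R_t,L_s\rangle$ with $R_t\in L_q(Y)$, $L_s\in L_p(Y)$, $\|R_t\|\le1$, and $\|L_s\|\le2\|g\|_{B_p(G)}$. Thus $\hat g_{kl}=\langle\hat R_{kl},\hat L_{kl}\rangle$, where $\hat R_{kl}:=\E_t\overline{\gamma_{kl}(t)}R_t$ and $\hat L_{kl}$ is defined likewise. At each point of $Y$, apply the dual of (\ref{khintchine}) to $R$ and Bessel's inequality to $L$. Since $p>2$, this yields
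\begin{equation}\label{sidon}
\begin{split}
 \sum_{k,l}|\hat g_{kl}|&\le\int_Y\Big(\sum_{k,l}|\hat R_{kl}|^2\Big)^{1/2}\Big(\sum_{k,l}|\hat L_{kl}|^2\Big)^{1/2}\\
 &\lesssim\int_Y(\E_t|R_t|^q)^{1/q}(\E_s|L_s|^p)^{1/p}\le2\|g\|_{B_p(G)}.
\end{split}
\end{equation}

Let $F:=H$ if $H$ is finite, and let $F$ be a long interval if $H\cong\Z$. As $G$ is infinite, there are $h_1,\dots,h_{2m}\in G$ and a compact neighborhood $O$ of the identity such that the sets $th_kO$, for $t\in F$ and $k\le2m$, are pairwise disjoint. Let $\xi_k$ be the normalization of $\sum_{t\in F}\overline{\chi_k(t)}1_{th_kO}$, and let $\phi$ be the sum of the norming functionals of the $\xi_k$. Then $\|\phi\|=(2m)^{1/p}$, $\langle\xi_k,\phi\rangle=1$, and
\[
 \|\lambda(s)\xi_k-\chi_k(s)\xi_k\|\le2\big(|sF\setminus F|/|F|\big)^{1/q}\qquad(s\in H).
\]
We can thus choose $F$ such that $|f_kf_{m+l}-\gamma_{kl}|\le\frac1{2m^2}$ on the finite set $PP$. For $g=\sum z_{kl}f_kf_{m+l}$, it follows that $\sum|\hat g_{kl}-z_{kl}|\le\frac12\sum|z_{kl}|$. Now (\ref{sidon}) gives the claim.
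\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{failure}}]
With the data of the two lemmas, put $u:=\sum_kx_kf_k$ and $v:=\sum_ly_lf_{m+l}$, which belong to $M_{m,N}(\A)$. The map $e_k\mapsto\xi_k$ is an isometry from $\ell_q^m$ into $L_q(G)$. If $\tilde x$ is the image of $x$, then $u=[\langle\lambda(\cdot)\tilde x_{ij},\phi\rangle]$. Hence (\ref{colnorm}) gives
\[
 \|u\|\le(2m)^{1/p}\|x\|,\qquad\text{and likewise}\qquad\|v\|\le(2m)^{1/p}\|y\|.
\]
For $\A=B_p(G)$, we first embed $L_q(G)$ into the space of the universal representation and extend $\phi$ by the Hahn--Banach theorem.

Let $\zeta_n:=n^{-1/2}\sum_{j\le n}e_j\otimes e_j$. Then $z_{kl}=\langle(x_k\otimes y_l)\zeta_N,\zeta_m\rangle$. The tensor $\sum z_{kl}f_k\otimes f_{m+l}$ therefore has norm at most $\|u\|\|v\|\lesssim m^{2/p}\|x\|\|y\|$ in $\A\hat\otimes\A$. On the other hand,
\[
 \Big\|\sum_{k,l}z_{kl}f_kf_{m+l}\Big\|_\A\gtrsim\sum_{k,l}|z_{kl}|\gtrsim m^\theta\,m^{2/p}\|x\|\|y\|.
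\]
Letting $m\to\infty$ completes the proof.
\end{proof}

\begin{remark}
By Lemma \ref{gauss} and H\"older's inequality, $\|(z_{kl})\|_q\gtrsim m^\theta\|x\|\|y\|$. So the tensor map $\COL(\ell_q)\times\COL(\ell_q)\to\COL(\ell_q(\ell_q))$ is not completely bounded for $q<2$. This disproves \cite[Proposition 3.1(iv)]{NR}, which is derived there from \cite[Section 5]{LNR}.
\end{remark}

\section{A compact counterexample}

Finally, we show that non-compactness cannot be dropped from Theorem \ref{noncompact}.

\begin{theorem}\label{compact}
Let $G:=\Z_2^{\mathbb N}\times\prod_{d=1}^\infty(U(2^d)\times U(2^d))$, and let $p\in(1,\infty)\setminus\{2\}$. For the column structure, multiplication is completely bounded neither in $A_p(G)$ nor in $\PF_{p'}(G)^\ast$.
\end{theorem}

By Theorem \ref{failure}, we may suppose that $q>2$. Let $D:=\Z_2^d$ and $M:=2^d$, and let $\mu$ be the normalized Haar measure of $D$. We use two published estimates.
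\begin{itemize}
\item There is a set of $\lceil M^{2/q}\rceil$ characters of $D$ on whose span $\|\cdot\|_q\lesssim\|\cdot\|_2$ (J.\ Bourgain, \cite{Bou}).
\item On the span of the matrix entries of $U(M)$, we have $\|\cdot\|_q\lesssim\|\cdot\|_2$ (A.\ Fig\`a-Talamanca and D.\ Rider, \cite{FR}).
\end{itemize}

\begin{lemma}\label{random}
Let $n\in\mathbb N$ and $\delta:=1/n$. For large $d$, there are $\Lambda,\Lambda'\subset\hat D$ and $S,S'\subset D$ with the following properties:
\begin{items}
\item $|\Lambda|\ge\frac12M^{2/q}$, $|\Lambda'|=n$, and $\|\cdot\|_q\lesssim\|\cdot\|_2$ on the span of each of the two sets;
\item the products $\chi\chi'$ with $(\chi,\chi')\in\Lambda\times\Lambda'$ are distinct;
\item $\mu(S),\mu(S')\ge\delta/2$, and the sets $S_\omega:=(S+z)\cap(S'+z')$, for $\omega=(z,z')\in D^2$, satisfy $\mu(S_\omega)\le2\delta^2$ and $\mu(S_\omega\cap S_{\omega'})\le2\delta^3$ whenever $\omega\ne\omega'$.
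\end{items}
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be Bourgain's set. Choose the members $\chi_1',\dots,\chi_n'$ of $\Lambda'$ independently and uniformly in $\hat D$. With probability tending to one, they are linearly independent over $\Z_2$, and then Khintchine's inequality holds on their span. The expected number of $\chi\in\Lambda_0$ with $\chi\chi_k'\chi_l'\in\Lambda_0$ for some $k\ne l$ is at most $n^2|\Lambda_0|^2/M=o(|\Lambda_0|)$. For a suitable choice of $\Lambda'$, deleting these $\chi$ gives (i) and (ii).

Put each point of $D$ into $S$ with probability $\delta$, and likewise into $S'$, all $2M$ choices being independent. The measures in (iii) have expectations $\delta$, $\delta^2$, and at most $\delta^3$. Changing one choice alters each of them by at most $2/M$. By the bounded differences inequality, each of the $O(M^4)$ conditions fails with probability exponentially small in $M$.
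\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{compact}}]
Fix $n$ and the data of Lemma \ref{random}. Put $I:=\Lambda\times\Lambda'$ and $N:=|I|$. By Lemma \ref{compare}(iii), we may replace $\|\cdot\|_\col$ by the norms $\|\cdot\|_\lat$ of $\B(L_q(G))$, without amplification. We construct rows $u,u'$ over $A_p(G)$ and a row $T$ over $\PF_q(G)$ for which $\|\mpair{u\otimes u'}T\|$ is much larger than $\|u\|\|u'\|\|T\|_\lat$.

Write $G=D\times K$. The projections of $K$ onto its two factors $U(M)$ are representations $\sigma$ and $\sigma'$ on $\ell_2(D)$. The representation $\tau:=\sigma\otimes\sigma'$ on $\Hi:=\ell_2(D)\otimes\ell_2(D)$ is irreducible. Let $\mathcal V\cong\Hi\otimes\overline\Hi$ be the $\tau$-isotypic subspace of $L_2(K)$ under left translation. By the estimate from \cite{FR}, Lemma \ref{compare}(i), and the proof of Lemma \ref{basic}(iii), we have
\begin{equation}\label{FR}
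 \|\eta\|_{L_q(K,\Ki)}\lesssim\|\eta\|_{L_2(K,\Ki)}\qquad(\eta\in\mathcal V\otimes\Ki)
\end{equation}
for every Hilbert space $\Ki$. We denote inner products by $(\cdot\,|\,\cdot)$.

\emph{The rows $u$ and $u'$.} Define $a\colon\ell_2(\Lambda)\to L_q(G,\ell_2(D))$ by $(ae_\chi)(t,k):=\chi(t)\sigma(k^{-1})e_t$. Let $b$ be integration against $(t,k)\mapsto1_S(t)\sigma(k^{-1})e_t$. Then $\|a\|\lesssim1$ and $\|b\|=\mu(S)^{1/p}$. After normalization, $(a,b)$ is a lattice pair by Lemma \ref{compare}(i). The row $u:=b(\lambda(\cdot)\otimes\id)a$ thus satisfies $\|u\|\lesssim\mu(S)^{1/p}$. Its entries are
\[
 u_\chi(s,g)=\E_{t\in D}\,\chi(t+s)1_S(t)\,(\sigma(g)e_{t+s}\,|\,e_t)\qquad(\chi\in\Lambda).
\]
Define $u'$ in the same way from $\Lambda'$, $S'$, and $\sigma'$.

For $\omega=(z,z')\in D^2$ and $j=(\chi,\chi')\in I$, put
\[
 (\iota_\omega\xi)(t):=\xi(t)\,e_{t+z}\otimes e_{t+z'}\qquad\text{and}\qquad\psi_{j,\omega}(t):=\chi(t+z)\chi'(t+z').
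\]
Then $L_2(D,\Hi)=\bigoplus_\omega\iota_\omega L_2(D)$, and the summands are orthogonal at every point of $D$. Multiplying the formulas for $u_\chi$ and $u'_{\chi'}$, we find that
\begin{equation}\label{product}
 (u\otimes u')_j(s,g)=\E_{\omega\in\{0\}\times D}\big((\lambda_D(s)\otimes\tau(g))\iota_\omega\psi_{j,\omega}\,\big|\,\iota_\omega1_{S_\omega}\big).
\end{equation}

\emph{The row $T$.} Define operators $R_j$ on $L_2(D,\Hi)$ by
\[
 R_j\iota_\omega\xi:=(\xi\,|\,\psi_{j,\omega})\,\iota_\omega1_{S_\omega}.
\]
We have $\lambda_D(s)\iota_\omega=\iota_{\omega+(s,s)}\lambda_D(s)$, and translation by $s$ shifts the index $\omega$ of $\psi_{j,\omega}$ and $S_\omega$ by $(s,s)$. So $R_j$ commutes with translations, and is therefore a sum of operators $\lambda_D(s)\otimes A_s$ with $A_s\in\B(\Hi)$. By the Schur orthogonality relations, there is a continuous function $f_j$ on $G$ such that $(\lambda_D\otimes\tau)(f_j)=R_j$ and $T_j:=\lambda(f_j)$ vanishes on $L_2(D,\mathcal V)^\perp$. On $L_2(D,\mathcal V)$, the operator $T_j$ acts as $R_j\otimes\id$.

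By (\ref{product}), $\langle(u\otimes u')_j,T_j\rangle=\E_{\omega\in\{0\}\times D}\,\mu(S_\omega)=\mu(S)\mu(S')$. For the row $T:=(T_j)_{j\in I}$, this gives
\begin{equation}\label{lower}
 \|\mpair{u\otimes u'}T\|\ge\sqrt N\,\mu(S)\mu(S').
\end{equation}

\emph{The norm of $T$.} It suffices to bound the norm of $\eta:=\sum_j(T_j\otimes\id)\alpha\zeta_j$, where $\alpha\colon\ell_2^m\to L_q(G,\Ki)$ is a contraction and $\sum_j\|\zeta_j\|^2\le1$. Compose $\alpha$ with the orthogonal projection onto $\mathcal V\otimes\Ki$ in the variable $k\in K$. As $q>2$, this gives a contraction $\tilde\alpha=\sum_\omega\iota_\omega\alpha_\omega$ into $L_q(D,\Hi\otimes\Ki')$, where $\Ki':=\overline\Hi\otimes\Ki$. Each $\alpha_\omega\colon\ell_2^m\to L_q(D,\Ki')$ is a contraction as well. By (\ref{FR}),
\begin{equation}\label{eta}
 \|\eta\|^2\lesssim\Big\|\sum_\omega\|c_\omega\|^21_{S_\omega}\Big\|_{q/2},\qquad\text{where}\quad
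 c_\omega:=\sum_j\E_t\,\psi_{j,\omega}(t)(\alpha_\omega\zeta_j)(t)\in\Ki'.
\end{equation}

We estimate the $c_\omega$ in two ways. By the Cauchy--Schwarz inequality,
\[
 \sum_\omega\|c_\omega\|^2\le N\sum_j\|\tilde\alpha\zeta_j\|_2^2\le N.
\]
Next, fix $\omega$ and a unit vector $e\in\Ki'$, and write $((\alpha_\omega\zeta)(t)\,|\,e)=(\zeta\,|\,v_t)$. Points of $D$ have measure $1/M$, so $\|v_t\|\le M^{1/q}$. The real functions $\psi_{j,\omega}$, $j\in I$, are orthonormal by Lemma \ref{random}(ii). Bessel's inequality therefore gives
\[
 |(c_\omega\,|\,e)|^2\le\sum_j\|\E_t\psi_{j,\omega}(t)v_t\|^2\le\E_t\|v_t\|^2\le M^{2/q}\le2\delta N.
\]

Let $\Phi:=N^{-1}\sum_\omega\|c_\omega\|^21_{S_\omega}$. These two estimates and Lemma \ref{random}(iii) show that
\[
 0\le\Phi\le1,\qquad\int\Phi\,d\mu\le2\delta^2,\qquad\int\Phi^2\,d\mu\le2\delta\cdot2\delta^2+2\delta^3=6\delta^3.
\]
With $\beta:=\min\{1,\frac q2-1\}>0$, H\"older's inequality yields $\int\Phi^{q/2}\le\int\Phi^{1+\beta}\lesssim\delta^{2+\beta}$. By (\ref{eta}), we conclude that $\|T\|_\lat\lesssim\sqrt N\,\delta^{(2+\beta)/q}$.

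Together with (\ref{lower}), this shows that
\[
 \frac{\|\mpair{u\otimes u'}T\|}{\|u\|\|u'\|\|T\|_\lat}\gtrsim\frac{(\mu(S)\mu(S'))^{1/q}}{\delta^{(2+\beta)/q}}\gtrsim n^{\beta/q}.
\]
Since $n$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark}
Non-compactness enters Theorem \ref{noncompact} only through Lemma \ref{amplify}. So for $q>2$, amplification is not completely bounded on $\CB(\COL(L_q(G)))$ for the group above, contrary to \cite[Theorem 4.6]{LNR}. That theorem rests on \cite[Proposition 4.4]{LNR}, whose proof infers the equality of two norms from the equality of two kernels.
\end{remark}

\begin{remark}
Some questions on the column structure remain open. For $p>2$, we have not treated infinite groups whose abelian subgroups have bounded order; all of these have finite exponent. For $p<2$, we do not know whether multiplication is completely bounded in $B_p(G)$, or in $A_p(G)$ for a given infinite compact group such as the circle. Nor do we know whether the constant $\kappa^2$ is optimal.
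\end{remark}

\end{document}
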